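\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bo}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}

\title{Optimal time-parallel solvers for parabolic equations\\ on arbitrary temporal grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a time-parallel preconditioner for the implicit Euler
discretization of parabolic equations with time-dependent self-adjoint
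operators. Its spectral bounds hold for every sequence of time-steps, which
removes the quasi-uniformity required by Neum\"uller and Smears. For $N$
steps, it costs $O(N)$ spatial operations and has parallel complexity
$O(\log N)$. If the spatial operators lie within a factor $\alpha$ of
arbitrary positive multiples of a reference operator, then
$O(\alpha\log\eps^{-1})$ rounds of spatial solves give a relative error
$\eps$. We prove a matching lower bound for all methods that use the spatial
matrices only through functions of their linear combinations. When $\alpha$
is unrestricted, such methods need at least of order $\sqrt N$ rounds.
Finally, the same preconditioner is shown to be robust for discontinuous
Galerkin time-stepping with arbitrary steps and arbitrary polynomial degrees.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Solutions of parabolic equations often evolve on very different time-scales
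in different parts of the time interval. They are therefore computed with
graded, geometric or adaptively chosen time-steps, sometimes combined with
varying polynomial degrees~\cite{SchoetzauSchwab}. Time-parallel methods,
surveyed in~\cite{GanderWuZhou}, solve for all the steps at once. The fast
transforms that many of them use to exchange information over time depend,
however, on some regularity of the temporal grid.

Our starting point is the work of Neum\"uller and Smears~\cite{NS}, which
builds on the inf-sup approach of~\cite{Andreev,Smears}. They reformulate the
implicit Euler method, with steps $\tau_n$ and spatial matrices $A_n$, as a
symmetric saddle-point system with Schur complement $\bo S$. From the discrete
sine transform they obtain a preconditioner $\bo H_{\mathrm{DST}}$, and they
prove~\cite[Theorem~4.1]{NS} that
\begin{equation}\label{eq:NS}
\frac{1}{2\alpha}\,\bo H_{\mathrm{DST}}\le \bo S\le 3\alpha\,\bo H_{\mathrm{DST}}
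\qquad\text{if}\qquad
\frac1\alpha\,\tau A\le\tau_nA_n\le\alpha\,\tau A\quad\text{for all }n .
\end{equation}
For $N$ steps, the work is $O(N\log N)$ and the parallel complexity is
$O(\log N)$. Since one number $\tau$ serves for all $n$, the constant $\alpha$
in~\eqref{eq:NS} measures the variation of the steps as well as that of the
operators. Already for the heat equation, it grows algebraically with $N$ on
graded grids and exponentially on geometric grids.

Van Veneti\"e and Westerdiep~\cite{VW} later obtained linear work and
logarithmic parallel complexity for a related minimal residual discretization,
using wavelets on quasi-uniform temporal grids. Local refinement is treated
in~\cite{SVW}, for trial spaces selected from a fixed wavelet basis, and
in~\cite{DSS}, for meshes drawn from a fixed space-time hierarchy. The
preconditioner of Smears~\cite{Smears} is robust in the polynomial degree and
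acts on one time-step. Distinct steps also allow a direct diagonalization of
the time derivative~\cite{MadayRonquist}, but the transform is then dense and
can be very ill-conditioned. We know of no earlier preconditioner that has
robust bounds, linear work and logarithmic parallel complexity on an arbitrary
prescribed grid. The results of this paper are the following.

\emph{Arbitrary time-steps.}
Theorem~\ref{thm:main} gives bounds of the form~\eqref{eq:NS}, with other
absolute constants, when $\tau$ is replaced by arbitrary positive numbers
$\sigma_n$. Thus $\alpha=1$ for the heat equation on any grid, even with an
arbitrary time-dependent scalar diffusivity. The assumption on inexact spatial
solvers is the one made in~\cite{NS}. With exact spatial solvers and a fixed
number of inner iterations, the condition number bound $6\alpha^2$ implied
by~\eqref{eq:NS} can be lowered to any number above $\alpha^2$; see
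Corollary~\ref{cor:sharp}.

\emph{Optimal cost.}
On every grid, the preconditioner needs $O(N)$ spatial operations and has
parallel complexity $O(\log N)$; see Theorem~\ref{thm:cost}. Neither bound
involves the ratios of the steps.

\emph{Optimal number of sequential solves.}
The remaining dependence on $\alpha$ cannot be avoided.
Theorem~\ref{thm:rounds} shows that $\alpha\log\eps^{-1}$ is the exact order of
the worst-case number of sequential rounds of spatial solves, within a class of
methods that allows complex shifts, exponentials and averaged operators. This
obstruction differs from the logarithmic bounds that come from data
dependence~\cite{Worley}.

\emph{Arbitrary polynomial degrees.}
For the purpose of preconditioning, discontinuous Galerkin time-stepping
behaves like the implicit Euler method with steps given by the Radau weights.
These steps are far from uniform, but Theorem~\ref{thm:main} permits this. We
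obtain bounds that are independent of all steps and all degrees in
Theorem~\ref{thm:hp}.

We take the symmetric reformulation and the form of the spatial blocks
from~\cite{NS}; the latter goes back to Pearson and Wathen~\cite{PW}. The sine
transform is replaced by a tight frame of piecewise linear functions, which is
a discrete version of the simplest spline frames of Chui, He and
St\"ockler~\cite{CHS}. Its analysis uses the multilevel techniques
of~\cite{BPX}, and a summation by parts as in~\cite{BPV}. What we add is a
one-sided coarsening rule under which these techniques give absolute constants
on every grid, and a factorization of the transform whose cost does not depend
on the number of levels.

Section~\ref{sec:problem} sets out the discrete problem. The preconditioner and
its spectral bounds are stated in Section~\ref{sec:prec}, and the complexity
results in Section~\ref{sec:complexity}. Sections~\ref{sec:spectral}
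and~\ref{sec:lower} contain the proofs of the spectral bounds and of the lower
bound. Higher-order methods are the subject of Section~\ref{sec:hp}.

\section{Discrete parabolic problem}\label{sec:problem}

Let $0=t_0<\dots<t_N=T$, and set $I_n=(t_{n-1},t_n]$ and $\tau_n=t_n-t_{n-1}$.
Let $M$ and $A_1,\dots,A_N$ be symmetric positive definite matrices on a
finite-dimensional space $\V$. Given $u_0=u_I\in\V$, the implicit Euler method
reads
\begin{equation}\label{eq:euler}
M(u_n-u_{n-1})+\tau_nA_nu_n=\tau_nf_n,\qquad n=1,\dots,N.
\end{equation}
Inequalities between symmetric matrices refer to their quadratic forms. We
suppose that a symmetric positive definite matrix $A$ and numbers
$\sigma_1,\dots,\sigma_N>0$ are given such that, for some $\alpha\ge1$,
\begin{equation}\label{eq:assumption}
\frac1\alpha\,\sigma_nA\le\tau_nA_n\le\alpha\,\sigma_nA,\qquad n=1,\dots,N.
\end{equation}
No relation between the $\sigma_n$ is required. The hypothesis
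in~\eqref{eq:NS} is the special case $\sigma_n=\tau$. If
$\alpha^{-1}A\le A_n\le\alpha A$, then~\eqref{eq:assumption} holds on every
grid with $\sigma_n=\tau_n$.

\subsection{Symmetric reformulations}

Let $K\in\R^{N\times N}$ be given by $(Kv)_n=v_n-v_{n-1}$, with $v_0=0$. Put
$\bo K=K\otimes M$, $\bo A=\diag\{\tau_nA_n\}$ and $\bo B=\bo K+\bo A$.
Then~\eqref{eq:euler} is the system $\bo B\bo u=\bo f$, with
$\bo f=[\tau_1f_1+Mu_I,\tau_2f_2,\dots,\tau_Nf_N]$. As in~\cite{NS}, we pass to
\begin{equation}\label{eq:S}
\bo S\bo u=\bo B^\top\bo A^{-1}\bo f,\qquad
\bo S:=\bo B^\top\bo A^{-1}\bo B
=\bo K^\top\bo A^{-1}\bo K+\bo K+\bo K^\top+\bo A .
\end{equation}
For the heat equation, $\norm{\cdot}_{\bo S}$ is a discrete version of the norm
of $L^2(H^1_0)\cap H^1(H^{-1})$. Summation by parts gives
\begin{equation}\label{eq:jumps}
\bo v^\top(\bo K+\bo K^\top)\bo v
=\norm{v_N}_M^2+\sum_{n=1}^N\norm{v_n-v_{n-1}}_M^2 ,
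\end{equation}
so that $\bo K+\bo K^\top\ge0$ and $\norm{v_N}_M\le\norm{\bo v}_{\bo S}$.

\subsection{Iterative solvers}\label{sec:uzawa}

With exact spatial solvers, the preconditioned conjugate gradient method
applies to~\eqref{eq:S}. With inexact ones, one can use the Uzawa iteration
\begin{equation}\label{eq:uzawa}
\begin{aligned}
\bo p^{i+1}&=\bo p^i+\widetilde{\bo A}^{-1}(\bo K\bo u^i-\bo A\bo p^i-\bo f),\\
\bo u^{i+1}&=\bo u^i+\omega\widetilde{\bo H}^{-1}
\big(\bo f-\bo K^\top\bo p^{i+1}-(\bo K+\bo K^\top+\bo A)\bo u^i\big),
\end{aligned}
\end{equation}
where $\widetilde{\bo A}=\diag\{\tau_n\widetilde A_n\}$ and $\widetilde{\bo H}$
are symmetric positive definite. We recall~\cite[Theorem~3.1]{NS}, which does
not use quasi-uniformity. Suppose that
$\norm{I-\widetilde A_n^{-1}A_n}_{\widetilde A_n}\le\rho<1$ for all $n$, that
$\lambda_-\widetilde{\bo H}\le\bo S\le\lambda_+\widetilde{\bo H}$ with
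$\lambda_->0$, and that $0<\omega\lambda_+<2(1-\rho)/(1+\rho)$.
Then~\eqref{eq:uzawa} contracts the error, measured by
$(\omega\rho\norm{\bo p}_{\widetilde{\bo A}}^2
+\norm{\bo u}_{\widetilde{\bo H}}^2)^{1/2}$,
by a factor less than one that depends only on $\rho$ and $\omega\lambda_\pm$.
For either solver, the task is therefore to precondition $\bo S$.

\section{Schur complement preconditioner}\label{sec:prec}

Define
\begin{equation}\label{eq:DL}
D:=\diag\{\sigma_n\},\qquad L:=K^\top D^{-1}K,\qquad
\bo S_\dagger:=L\otimes MA^{-1}M+D\otimes A .
\end{equation}
Lemma~\ref{lem:reference} below shows that $\bo S_\dagger$ is spectrally
equivalent to $\bo S$. The generalized eigenvectors of $(L,D)$
block-diagonalize $\bo S_\dagger$, but on a general grid they form a dense
$N\times N$ matrix. The next example shows that the sine transform is not a
substitute for them.

\begin{example}[Graded grids]
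Let $A_n=A$, and let $M$ tend to zero, which corresponds to high spatial
frequencies. Then $\bo S$ tends to $\diag\{\tau_n\}\otimes A$, while
$\bo H_{\mathrm{DST}}$ tends to $\tau\diag\{1,\dots,1,\frac12\}\otimes A$. The
limiting condition number is at least $\max_n\tau_n/(2\min_n\tau_n)$. For
$t_n=T(n/N)^\zeta$ with $\zeta>1$, this is at least $N^{\zeta-1}/2$.
\end{example}

\subsection{Coarsening of the grid and the temporal frame}\label{sec:frame}

Set $x_0=0$ and $x_n=\sigma_1+\dots+\sigma_n$. We identify $v\in\R^N$ with the
continuous piecewise affine function on $[0,\infty)$ that vanishes at $0$,
equals $v_n$ at $x_n$, and is constant beyond $x_N$.

Let $Z\subset\{x_0,\dots,x_N\}$ contain $0$. The \emph{cells} of $Z$ are the
components of $(0,\infty)\setminus Z$, including the unbounded one. For
$z\in Z$, let $\phi_z$ be the continuous function that is affine on the bounded
cells, constant on the unbounded cell, equal to one at $z$, and zero at the
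other points of $Z$. These hat functions are nonnegative and sum to one. Their
masses are
\[
m_z:=\sum_{n=1}^N\sigma_n\phi_z(x_n),\qquad z\in Z\setminus\{0\}.
\]
If $a$ is the left neighbour of $z$ in $Z$, the \emph{level} of $z$ is the
integer $j$ with $4^{j-1}\le z-a<4^j$. Hat functions, masses and levels all
depend on the current set $Z$.

Start with $Z=\{x_0,\dots,x_N\}$, and repeat the following steps until
$Z=\{0\}$.
\begin{enumerate}
\item Among the points of $Z\setminus\{0\}$ of smallest level, choose the
leftmost one. Call it $z$, its level $j$, and its neighbours $a<z<b$. Set
$p_a=(b-z)/(b-a)$ and $p_b=(z-a)/(b-a)$. If $z$ is the last point of $Z$, then
$a$ is its only neighbour and $p_a=1$.
\item For each neighbour $y$ of $z$, record the vector and the shift
\begin{equation}\label{eq:psi}
\psi=\Big(\frac1{m_y}+\frac1{p_ym_z}\Big)^{-1/2}
\Big(\frac{\phi_z}{m_z}-\frac{\phi_y}{m_y}\Big)\in\R^N,
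\qquad \mu=22\cdot4^{-j},
\end{equation}
with the convention $1/m_0=0$.
\item Remove $z$ from $Z$.
\end{enumerate}
This produces pairs $(\psi_k,\mu_k)$, $k=1,\dots,N_\Psi$, with $N_\Psi<2N$. Let
$\Psi$ be the matrix with columns $\psi_k$. The preconditioner $\bo H$ is
defined through its inverse:
\begin{equation}\label{eq:H}
\bo H^{-1}:=(\Psi\otimes I)\,\diag\{H_k^{-1}AH_k^{-1}\}\,(\Psi^\top\otimes I),
\qquad H_k:=\mu_kM+A .
\end{equation}
We show in Lemma~\ref{lem:tight} that $\Psi\Psi^\top=D^{-1}$, so the matrix
in~\eqref{eq:H} is positive definite. Each solve with $H_k$ amounts to one
implicit Euler step for the reference operator.

\subsection{Inexact spatial solvers}

Let $\widetilde{\bo H}$ be defined by~\eqref{eq:H} with symmetric positive
definite approximations $\widetilde H_k$ in place of $H_k$. As in~\cite{NS}, we
assume that there are constants $0<\gamma\le\Gamma$ with
\begin{equation}\label{eq:inexact}
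\gamma\,\widetilde H_kA^{-1}\widetilde H_k\le H_kA^{-1}H_k
\le\Gamma\,\widetilde H_kA^{-1}\widetilde H_k,\qquad k=1,\dots,N_\Psi .
\end{equation}

\subsection{Spectral bounds}

The following theorem is our main result. It is proved in
Section~\ref{sec:spectral}.

\begin{theorem}[Spectral equivalence on arbitrary grids]\label{thm:main}
Let $N\ge1$ and the time-steps $\tau_n>0$ be arbitrary, and let
\eqref{eq:assumption} hold with arbitrary $\sigma_n>0$. Then
\begin{equation}\label{eq:main}
\frac{1}{1800\,\alpha}\,\bo H\le\bo S\le(1+\alpha)\,\bo H .
\end{equation}
If~\eqref{eq:inexact} holds as well, then
\begin{equation}\label{eq:main_inexact}
\frac{\gamma}{1800\,\alpha}\,\widetilde{\bo H}\le\bo S
\le(1+\alpha)\,\Gamma\,\widetilde{\bo H}.
\end{equation}
\end{theorem}

By Section~\ref{sec:uzawa}, the suitably damped iteration~\eqref{eq:uzawa}
therefore converges at a rate that depends only on $\alpha$, $\gamma$, $\Gamma$
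and $\rho$.

The constant $1800$ has not been optimized, and it is much larger than its
counterpart in~\eqref{eq:NS}. Since it is absolute, standard Chebyshev
acceleration removes it at a fixed multiple of the cost. Let $\bo S_0$ be the
matrix in~\eqref{eq:S} with $D\otimes A$ in place of $\bo A$.

\begin{corollary}[Sharp constants]\label{cor:sharp}
Assume~\eqref{eq:assumption} and let $0<\eta<1$. There is a symmetric positive
definite matrix $\bo H_\eta$, depending only on $\eta$, $M$, $A$ and $D$, with
\begin{equation}\label{eq:sharp}
\frac{1-\eta}{\alpha}\,\bo H_\eta\le\bo S\le(1+\eta)\,\alpha\,\bo H_\eta .
\end{equation}
Applying $\bo H_\eta^{-1}$ takes at most $\nu=\lceil30\ln(2/\eta)\rceil$
products with each of $\bo H^{-1}$ and $\bo S_0$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} with $\alpha=1$ places the spectrum of
$\bo H^{-1}\bo S_0$ in $[1/1800,2]$. Let $\chi$ be the Chebyshev polynomial of
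degree $\nu$ for this interval, normalized by $\chi(0)=1$. On the interval,
$\abs{\chi}\le2(59/61)^\nu\le\eta$. Write $1-\chi(x)=x\,\xi(x)$, and set
$\bo H_\eta^{-1}=\xi(\bo H^{-1}\bo S_0)\bo H^{-1}$. This matrix is symmetric,
and the spectrum of $\bo H_\eta^{-1}\bo S_0$ lies in $[1-\eta,1+\eta]$.
Finally, \eqref{eq:assumption} and $\bo K+\bo K^\top\ge0$ give
$\alpha^{-1}\bo S_0\le\bo S\le\alpha\bo S_0$.
\end{proof}

\begin{remark}[Optimality of the constants]
For $\eta<1/2$, both bounds in~\eqref{eq:sharp} are tighter than those
in~\eqref{eq:NS}. Their ratio tends to $\alpha^2$ as $\eta\to0$. No
preconditioner that depends only on $M$, $A$ and $D$ admits general bounds with
a smaller ratio, as one sees by comparing the two cases
$\bo A=\alpha^{\pm1}D\otimes A$ and letting $M\to0$.
\end{remark}

\section{Parallel complexity}\label{sec:complexity}

We use the cost model of~\cite{NS}: arithmetic is exact, processors are
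unlimited and communication is free. Let $C^{\mathrm{add}}$,
$C^{\mathrm{mult}}$ and $C^{\mathrm{prec}}$ bound the costs of a linear
combination of two vectors in $\V$, of a product with $M$, $A$ or $A_n$, and of
one call to a spatial solver.

\subsection{Cost of one iteration}

On a geometric grid, the number of levels in Section~\ref{sec:frame} can be of
order $N$. A transform that worked level by level would then be sequential. The
following factorization avoids this.

\begin{theorem}[Fast transform]\label{thm:cost}
We have $\Psi=K^{-1}DK^{-\top}C$, where $C$ has at most four nonzero entries in
each column. The matrix $C$ and the shifts $\mu_k$ can be computed from $D$ in
$O(N\log N)$ scalar operations. After this set-up, one application of
$\widetilde{\bo H}^{-1}$, or one iteration~\eqref{eq:uzawa}, has total work and
parallel complexity bounded respectively by
\[
O\big(N(C^{\mathrm{add}}+C^{\mathrm{mult}}+C^{\mathrm{prec}})\big)
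\quad\text{and}\quad
O\big(C^{\mathrm{add}}(1+\log N)+C^{\mathrm{mult}}+C^{\mathrm{prec}}\big),
\]
with absolute constants.
\end{theorem}

\begin{proof}
Let $g_y(x)=\min(x,y)$. Then $g_0=0$, and $g_{x_n}$ is the $n$th column of
$L^{-1}=K^{-1}DK^{-\top}$. If $z$ has neighbours $a<z<b$, then
\[
\phi_z=\frac{g_z-g_a}{z-a}-\frac{g_b-g_z}{b-z},
\]
where the second term is absent if $z$ is the last point. Each $\psi_k$
combines at most two adjacent hat functions, hence at most four columns of
$L^{-1}$. This gives the factorization.

Removing $z$ replaces $\phi_y$ by $\phi_y+p_y\phi_z$, and $m_y$ by
$m_y+p_ym_z$, for each neighbour $y\ne0$. The only level that can change is
that of the right neighbour. If $Z$ is stored in a linked list and in a heap
ordered by level and position, each removal costs $O(\log N)$ operations.

Products with $K^{-1}$ and $K^{-\top}$ are prefix sums, which take $O(N)$
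additions arranged in $O(\log N)$ parallel stages~\cite{LF}. The same bounds
hold for $C$ and $C^\top$, since they have fewer than $8N$ nonzero entries and
each row can be summed along a binary tree. The blocks in~\eqref{eq:H} are
independent, and each needs two solves and one product. All other matrices
in~\eqref{eq:uzawa} are block-diagonal or block-bidiagonal.
\end{proof}

The set-up is sequential, but it is done once and involves no spatial vectors
or matrices.

\subsection{Number of sequential spatial solves}

To discuss the dependence on $\alpha$, we fix a class of algorithms. A
\emph{black-box method} maintains a space of available spatial vectors, which is
initially the complex span of $u_I,f_1,\dots,f_N$. In one \emph{round}, it may
add to this space any number of vectors $F(X)v$. Here $v$ is available at the
start of the round, $X$ is a complex linear combination of
$M,A,A_1,\dots,A_N$, and $F$ is a polynomial of any degree. Since $\V$ is
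finite-dimensional, this includes $X^{-1}v$ and $e^Xv$. The output is a vector
$\bo v=[v_1,\dots,v_N]$ with available components. All scalar coefficients may
depend on the problem in any way.

Temporal transforms and inner products are free in this model. With exact
spatial solvers, it contains the method of~\cite{NS} and diagonalization
methods. It also contains parareal and multigrid-in-time methods whose coarse
operators are samples or averages of the $A_n$. It does not contain methods that
use the entries of the matrices, for instance to coarsen in space.

\begin{theorem}[Optimal number of rounds]\label{thm:rounds}
\leavevmode
\begin{enumerate}
\item[(i)] Assume~\eqref{eq:assumption} and let $0<\eps<1$. The conjugate
gradient method for~\eqref{eq:S}, preconditioned by $\bo H$ and started from
zero, gives $\norm{\bo u-\bo v}_{\bo S}\le\eps\norm{\bo u}_{\bo S}$ after at
most $\lceil30\alpha\ln(2/\eps)\rceil$ iterations. It is a black-box method with
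a fixed number of rounds per iteration.
\item[(ii)] Let $\alpha\ge2$, and let $r\ge0$ be an integer. There is a
problem~\eqref{eq:euler} with $N\le6\alpha^2+3\alpha(r+1)$ equal time-steps,
$M=A=I$ and $\alpha^{-1}I\le A_n\le\alpha I$, on which the output of every
black-box method with $r$ rounds satisfies
\begin{equation}\label{eq:lower}
\norm{\bo u-\bo v}_{\bo S}\ge\tfrac14\,e^{-10(r+1)/\alpha}\,\norm{\bo u}_{\bo S}>0 .
\end{equation}
\end{enumerate}
\end{theorem}

Part (i) follows from Theorem~\ref{thm:main}. Indeed, the condition number
$\kappa$ of $\bo H^{-1}\bo S$ is at most $3600\alpha^2$, and $i$ conjugate
gradient iterations reduce the error by the factor $2e^{-2i/\sqrt\kappa}$ or
better. Part (ii) is proved in Section~\ref{sec:lower}.

\begin{remark}[Necessity of an assumption on the operators]
By~\eqref{eq:lower}, a guaranteed relative error $\eps$ requires
$r+1\ge\frac{\alpha}{10}\ln\frac1{4\eps}$. For $\alpha\ge2$ and $\eps\le1/8$,
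this matches (i) up to an absolute factor. Moreover, the choice
$\alpha=10(r+1)$ gives a problem with $N\le630(r+1)^2$ on which $r$ rounds leave
a relative error of at least $1/(4e)$. For general symmetric positive definite
$A_n$, black-box methods thus need at least of order $\sqrt N$ rounds.
\end{remark}

\section{Spectral equivalence of the preconditioner}\label{sec:spectral}

We first remove the time-dependence of the operators.

\begin{lemma}[Reduction to the reference operator]\label{lem:reference}
Under~\eqref{eq:assumption}, we have
$\alpha^{-1}\bo S_\dagger\le\bo S\le(1+\alpha)\bo S_\dagger$.
\end{lemma}

\begin{proof}
Let $\bo A_0=D\otimes A$, so that
$\bo S_\dagger=\bo K^\top\bo A_0^{-1}\bo K+\bo A_0$. Since
$\alpha^{-1}\bo A_0\le\bo A\le\alpha\bo A_0$, the matrix
$\bo K^\top\bo A^{-1}\bo K+\bo A$ lies between $\alpha^{-1}\bo S_\dagger$ and
$\alpha\bo S_\dagger$. It remains to add $0\le\bo K+\bo K^\top\le\bo S_\dagger$,
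where the upper bound follows from
$(\bo K-\bo A_0)^\top\bo A_0^{-1}(\bo K-\bo A_0)\ge0$.
\end{proof}

The main task is to compare $(L+\lambda^2D)^{-1}$, uniformly in $\lambda>0$,
with
\begin{equation}\label{eq:G}
G(\lambda):=\sum_{k=1}^{N_\Psi}\frac{\psi_k\psi_k^\top}{\mu_k^2+\lambda^2}.
\end{equation}

\subsection{Properties of the hierarchy}

Removing a point never lowers the level of another point. The removals
therefore occur in nondecreasing order of level. For $j\in\mathbb Z$, let
$h_j=4^j$, and let $Z_j$ be the set that remains after all removals of level at
most $j$. Then $Z_{j+1}\subset Z_j$. The set $Z_j$ is the full grid for all
sufficiently small $j$, and is $\{0\}$ for all sufficiently large $j$. We write
$\phi_{j,z}$ and $m_{j,z}$ for its hat functions and masses.

The cells of $Z_j$ can be arbitrarily long compared with $h_j$. The next lemma
shows that the grid points inside a cell are nevertheless close to its left end.

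\begin{lemma}[Geometry of the cells]\label{lem:geometry}
Let $(a,b)$ be a cell of $Z_j$, with $b=\infty$ allowed. Then
\begin{enumerate}
\item[(a)] $b-a\ge h_j$, and $m_{j,b}\ge h_j/2$ if $b<\infty$;
\item[(b)] $z-a<h_j$ for every $z\in Z_{j-1}\cap(a,b)$;
\item[(c)] $x_n-a<\frac43h_j$ for every $x_n\in(a,b)$, and
$\sum_{x_n\in(a,b)}\sigma_n<\frac43h_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $Z_j\setminus\{0\}$ has level greater than $j$, so $b-a\ge h_j$.
Since $\phi_{j,b}$ increases on $[a,b]$,
\[
m_{j,b}\ge\sum_{x_n\in(a,b]}\sigma_n\phi_{j,b}(x_n)
\ge\int_a^b\phi_{j,b}=\frac{b-a}{2}.
\]

A point $z$ as in (b) is removed at level $j$. At that moment, all remaining
nonzero points to its left have level greater than $j$, so they belong to
$Z_j$. Its left neighbour is therefore $a$, and $z-a<h_j$.

For (c), let $a_i$ be the largest point of $Z_i$ not exceeding $x_n$. Then
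$a_j=a$, and $a_i=x_n$ for small $i$. By (b), $a_{i-1}-a_i<h_i$ for all $i$.
Hence $x_n-a<\sum_{i\le j}h_i=\frac43h_j$. The sum in (c), if it is not empty,
equals $x_n-a$ for the last grid point $x_n$ in $(a,b)$.
\end{proof}

Define $R_j:=\sum_{z\in Z_j\setminus\{0\}}\phi_{j,z}\phi_{j,z}^\top/m_{j,z}$.
Then $R_j=D^{-1}$ for small $j$, and $R_j=0$ for large $j$.

\begin{lemma}[Tight frame]\label{lem:tight}
We have $\sum_k\psi_k\psi_k^\top=D^{-1}$. For every $\lambda\ge0$,
\begin{equation}\label{eq:GR}
G(\lambda)=\sum_{j\in\mathbb Z}\beta_jR_j,\qquad
\beta_j:=\frac{15\cdot484\,h_j^2}{(484+\lambda^2h_j^2)(484+16\lambda^2h_j^2)} .
\end{equation}
\end{lemma}

\begin{proof}
Consider the removal of $z$ from a set $Z$. For a neighbour $y\ne0$, expanding
both sides shows that the vector in~\eqref{eq:psi} satisfies
\[
\psi\psi^\top=\frac{\phi_y\phi_y^\top}{m_y}+p_y\frac{\phi_z\phi_z^\top}{m_z}
-\frac{(\phi_y+p_y\phi_z)(\phi_y+p_y\phi_z)^\top}{m_y+p_ym_z}.
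\]
For $y=0$, the same holds with only the middle term on the right. The last term
contains the hat function and mass of $y$ after the removal, and the $p_y$ sum
to one. The removal therefore decreases
$\sum_{y\in Z\setminus\{0\}}\phi_y\phi_y^\top/m_y$ by exactly the sum of the
recorded matrices $\psi\psi^\top$. Consequently,
\[
R_{j-1}-R_j=\sum_{k:\ \mu_k=22/h_j}\psi_k\psi_k^\top ,
\]
and summing over $j$ proves the first claim. Let
$c_j=(484h_j^{-2}+\lambda^2)^{-1}$. Then $\beta_i=c_{i+1}-c_i$ and
$c_j=\sum_{i<j}\beta_i$. Thus
$G(\lambda)=\sum_jc_j(R_{j-1}-R_j)=\sum_i\beta_iR_i$.
\end{proof}

\subsection{Bounds for the temporal resolvent}

For $u,v\in\R^N$ we have $u^\top Lv=\int_0^\infty u'v'$. Let $V_j$ be the span
of the $\phi_{j,z}$ with $z\in Z_j\setminus\{0\}$, and let $\Pi_ju\in V_j$
interpolate $u$ at the points of $Z_j$. The derivative of $\Pi_ju$ is the mean
of $u'$ on each bounded cell, and is zero on the unbounded cell. Hence $\Pi_j$
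is the $L$-orthogonal projection onto $V_j$. As the spaces are nested,
\begin{equation}\label{eq:hier}
u=\sum_jw_j,\qquad \norm{u}_L^2=\sum_j\norm{w_j}_L^2,\qquad
w_j:=(\Pi_j-\Pi_{j+1})u\in V_j ,
\end{equation}
with finitely many nonzero terms.

\begin{lemma}[Upper bound]\label{lem:upper}
For every $\lambda\ge0$, we have $G(\lambda)\le(L+\lambda^2D)^{-1}$.
\end{lemma}

\begin{proof}
We begin with $\lambda=0$. Decompose $u$ as in~\eqref{eq:hier}. If $i<j$, then
$w_i$ is $L$-orthogonal to $V_j$, so $R_jLw_i=0$. If $i\ge j$, then
$w_i\in V_j$ and
\[
\phi_{j,z}^\top Lw_i=w_i'(z-)-w_i'(z+),
\]
which vanishes unless $z\in Z_i$. The sum of the squares of these jumps is at
most four times the sum of the squared slopes of $w_i$ on the cells of $Z_i$. By
Lemma~\ref{lem:geometry}(a), it is thus at most $4h_i^{-1}\norm{w_i}_L^2$. Since
$m_{j,z}\ge h_j/2$, we obtain
\[
h_j^2\,(Lw_i)^\top R_j(Lw_i)\le8\cdot4^{j-i}\norm{w_i}_L^2,\qquad i\ge j .
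\]
The triangle inequality for the seminorm of $R_j$ and Young's convolution
inequality now give
\[
\sum_jh_j^2\,(Lu)^\top R_j(Lu)
\le8\sum_j\Big(\sum_{i\ge j}2^{j-i}\norm{w_i}_L\Big)^2\le32\norm{u}_L^2 .
\]
For $\lambda=0$ we have $\beta_j=15h_j^2/484$. Since $15\cdot32<484$,
Lemma~\ref{lem:tight} yields
\begin{equation}\label{eq:bessel}
\sum_k\mu_k^{-2}(\psi_k^\top Lu)^2=(Lu)^\top G(0)(Lu)\le\norm{u}_L^2 .
\end{equation}

Now let $\lambda\ge0$ and $f=(L+\lambda^2D)u$. By the Cauchy--Schwarz
inequality,
\[
\frac{(\psi_k^\top f)^2}{\mu_k^2+\lambda^2}
\le\mu_k^{-2}(\psi_k^\top Lu)^2+\lambda^2(\psi_k^\top Du)^2 .
\]
We sum over $k$, using~\eqref{eq:bessel} and $\sum_k\psi_k\psi_k^\top=D^{-1}$.
This gives
$f^\top G(\lambda)f\le\norm{u}_L^2+\lambda^2\norm{u}_D^2
=f^\top(L+\lambda^2D)^{-1}f$.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
For every $\lambda>0$, we have $(L+\lambda^2D)^{-1}\le900\,G(\lambda)$.
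\end{lemma}

\begin{proof}
For $v\in V_j$, define
\[
\norm{v}_j^2:=\sum_{z\in Z_j\setminus\{0\}}m_{j,z}v(z)^2
=\sum_{n=1}^N\sigma_n\sum_{z\in Z_j}\phi_{j,z}(x_n)\,v(z)^2 .
\]
Expanding $v$ in hat functions shows that
\begin{equation}\label{eq:duality}
\abs{f^\top v}\le(f^\top R_jf)^{1/2}\norm{v}_j\qquad\text{for all }f\in\R^N .
\end{equation}
Let $u\in\R^N$, with $w_j$ as in~\eqref{eq:hier}. We claim that
\begin{equation}\label{eq:two}
\norm{w_j}_j^2\le\tfrac{64}{3}h_j^2\norm{w_j}_L^2,\qquad
\norm{\Pi_ju}_j\le\norm{u}_D+\tfrac43h_j\norm{u}_L .
\end{equation}

For the first bound, note that $w_j$ vanishes on $Z_{j+1}$, so the points
$x_n\in Z_{j+1}$ contribute nothing to $\norm{w_j}_j^2$. Let $(a,b)$ be a cell
of $Z_{j+1}$. By Lemma~\ref{lem:geometry}(b),
$w_j(z)^2\le h_{j+1}\int_a^b\abs{w_j'}^2$ for all $z\in Z_j\cap[a,b]$. By
Lemma~\ref{lem:geometry}(c), the points $x_n\in(a,b)$ therefore contribute at
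most $\frac43h_{j+1}^2\int_a^b\abs{w_j'}^2$. Summing over the cells gives the
first bound.

For the second bound, the triangle inequality with the weights
$\sigma_n\phi_{j,z}(x_n)$ gives
\[
\norm{\Pi_ju}_j\le\norm{u}_D+\Big(\sum_n\sigma_nd_n\Big)^{1/2},\qquad
d_n:=\sum_{z\in Z_j}\phi_{j,z}(x_n)\big(u(z)-u(x_n)\big)^2 .
\]
If $x_n\in Z_j$, then $d_n=0$. If $x=x_n$ lies in a bounded cell $(a,b)$ of
$Z_j$, then
\[
d_n\le\frac{b-x}{b-a}(x-a)\int_a^x\abs{u'}^2
+\frac{x-a}{b-a}(b-x)\int_x^b\abs{u'}^2\le(x-a)\int_a^b\abs{u'}^2 .
\]
The final estimate also holds in the unbounded cell, where
$d_n=(u(a)-u(x))^2$. Lemma~\ref{lem:geometry}(c) now gives
$\sum_n\sigma_nd_n\le(\frac43h_j)^2\norm{u}_L^2$, which proves~\eqref{eq:two}.

Choose $\ell$ with $\frac13\le\lambda h_\ell<\frac43$. For $j\le\ell$,
\eqref{eq:GR} gives
\[
\beta_j^{-1}\le\frac{486\cdot513}{15\cdot484}\,h_j^{-2}\le35\,h_j^{-2}.
\]
Write $u=\sum_{j\le\ell}v_j$, where $v_\ell=\Pi_\ell u$ and $v_j=w_j$ for
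$j<\ell$. By~\eqref{eq:two} and~\eqref{eq:hier},
\[
\sum_{j\le\ell}\beta_j^{-1}\norm{v_j}_j^2
\le35\Big(\frac{64}{3}+\frac{32}{9}\Big)\norm{u}_L^2+70\,h_\ell^{-2}\norm{u}_D^2
\le900\,u^\top(L+\lambda^2D)u .
\]
Together with~\eqref{eq:duality}, \eqref{eq:GR} and the Cauchy--Schwarz
inequality, this shows that
\[
(f^\top u)^2\le900\,\big(f^\top G(\lambda)f\big)\,u^\top(L+\lambda^2D)u .
\]
The choice $u=(L+\lambda^2D)^{-1}f$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $Q$ with $Q^\top MQ=I$ and $Q^\top AQ$ diagonal. Under the congruence
with $I\otimes Q^{-1}$, both $\bo S_\dagger^{-1}$ and $\bo H^{-1}$ split into
$N\times N$ blocks, one for each diagonal entry $\lambda>0$ of $Q^\top AQ$. The
respective blocks are
\[
\lambda(L+\lambda^2D)^{-1}\qquad\text{and}\qquad
\lambda\sum_k\frac{\psi_k\psi_k^\top}{(\mu_k+\lambda)^2}.
\]
Since $\mu_k^2+\lambda^2\le(\mu_k+\lambda)^2\le2(\mu_k^2+\lambda^2)$, the second
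block lies between $\frac12\lambda G(\lambda)$ and $\lambda G(\lambda)$.
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
$\frac1{1800}\bo S_\dagger^{-1}\le\bo H^{-1}\le\bo S_\dagger^{-1}$, that is,
\begin{equation}\label{eq:SdH}
\tfrac1{1800}\,\bo H\le\bo S_\dagger\le\bo H .
\end{equation}
Lemma~\ref{lem:reference} then yields~\eqref{eq:main}.
Inverting~\eqref{eq:inexact} and inserting the result in~\eqref{eq:H} gives
$\gamma\bo H^{-1}\le\widetilde{\bo H}^{-1}\le\Gamma\bo H^{-1}$. Hence
$\gamma\widetilde{\bo H}\le\bo H\le\Gamma\widetilde{\bo H}$,
and~\eqref{eq:main_inexact} follows. \qed

\section{Lower bound for black-box methods}\label{sec:lower}

As in the lower bounds of Nemirovsky and Yudin~\cite{NY}, we look for a chain
of subspaces along which a method advances by at most one place per round. The
usual tridiagonal examples are not suitable here, because a single solve with
an irreducible tridiagonal matrix crosses the whole chain. We use instead the
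anticommuting matrices of Jordan and Wigner~\cite{JW}.

\subsection{Anticommuting spatial matrices}

Let $d=2r+2$. Let $\V$ have an orthonormal basis $\{e_J\}$ indexed by the
subsets $J\subset\{0,\dots,d\}$, and define
\[
E_ie_J:=(-1)^{\#\{j\in J:\ j<i\}}\,e_{J\triangle\{i\}},\qquad i=0,\dots,d,
\]
where $\triangle$ is the symmetric difference. These matrices are symmetric,
with $E_i^2=I$ and $E_iE_k=-E_kE_i$ for $i\ne k$. Let $\mathbb W_l$ be the
complex span of the $e_J$ with $\#J\le l$.

\begin{lemma}[Progress in one round]\label{lem:round}
If $X$ is a complex linear combination of $I,E_0,\dots,E_d$ and $F$ is a
polynomial, then $F(X)\mathbb W_l\subset\mathbb W_{l+1}$.
\end{lemma}

\begin{proof}
Write $X=cI+Y$ with $Y=\sum_ic_iE_i$. Then $Y^2=(\sum_ic_i^2)I$, so $F(X)$ is a
linear combination of $I$ and $Y$. Each $E_i$ maps $\mathbb W_l$ into
$\mathbb W_{l+1}$.
\end{proof}

Define $g_{-1}=e_\emptyset$ and $g_k=2^{-1/2}(I+E_k)g_{k-1}$ for $0\le k\le d$.
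Then $E_kg_k=g_k$. The coordinates of $g_k$ are $\pm2^{-(k+1)/2}$ for
$J\subset\{0,\dots,k\}$, and are zero otherwise. For $1\le k\le d$, the vectors
$g_{k-1}$ and $E_kg_{k-1}$ are thus an orthonormal basis of a real plane
$\mathcal P_k$. We identify this plane with $\mathbb C$ by sending them to $1$
and $\mathrm i$. Then $g_k$ corresponds to $e^{\mathrm i\pi/4}$. Let
$\Theta\in(0,\pi/2)$ be given by $\cos\Theta=2\alpha/(\alpha^2+1)$.

\begin{lemma}[Rotation in a plane]\label{lem:rotation}
Let $1\le k\le d$ and $0\ne y\in\mathcal P_k$. There is a real linear
combination $X$ of $I$, $E_{k-1}$ and $E_k$ such that
$\alpha^{-1}I\le X\le\alpha I$ and $Xy=e^{-\mathrm i\Theta}y$ in $\mathcal P_k$.
\end{lemma}

\begin{proof}
The matrix $\diag\{\alpha^{-1},\alpha\}$ maps $(\alpha,1)$ to $(1,\alpha)$.
These vectors have equal length and form the angle $\Theta$. An orthogonal
conjugate of this matrix therefore maps $y$ to $e^{-\mathrm i\Theta}y$. The
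plane $\mathcal P_k$ is invariant under $E_{k-1}$ and $E_k$, which act on it as
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Every symmetric map
of the plane is thus the restriction of some $X=aI+bE_{k-1}+cE_k$. The
eigenvalues of $X$ are $a\pm\sqrt{b^2+c^2}$, both on the plane and on $\V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rounds}(ii)}

We construct a solution that travels from $g_0$ to a multiple of $g_d$ with
little decay. Set
\[
m=\lceil\alpha\rceil,\qquad \delta=\frac{\pi}{4m},\qquad
\varrho=\frac{\sin(\Theta-\delta)}{\sin\Theta}=\cos\delta-\cot\Theta\,\sin\delta .
\]
Since $\alpha\ge2$, we have $\cot\Theta=2\alpha/(\alpha^2-1)\le8/(3\alpha)$ and
$\sin\Theta\ge3/5$. Hence
\[
0<1-\varrho\le\tfrac12\delta^2+\delta\cot\Theta\le3.06\,\delta/\alpha\le0.61 .
\]
As $1-x\ge e^{-2x}$ on $[0,0.61]$, it follows that $\varrho^m\ge e^{-5/\alpha}$.
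We use the uniform step $\tau=\sin\delta/(\varrho\sin\Theta)$. It satisfies
$1/(2m)\le\tau\le2\le\alpha$, and a comparison of real and imaginary parts gives
\begin{equation}\label{eq:triangle}
1+\tau e^{-\mathrm i\Theta}=\varrho^{-1}e^{-\mathrm i\delta}.
\end{equation}

Let $u_I=0$ and $N_0=\lceil\alpha/\tau\rceil$, so that
$\alpha\le N_0\tau\le2\alpha$. For $n\le N_0$, take
\[
A_n=\alpha^{-1}I,\qquad
f_n=\Big(\frac1{N_0\tau}+\frac{n}{\alpha N_0}\Big)g_0 .
\]
Then $u_n=(n/N_0)g_0$, and the Euclidean norm of $f_n$ is at most $2/\alpha$.

The remaining steps have $f_n=0$, and form $d$ consecutive groups of $m$ steps.
The $k$th group starts from $\varrho^{m(k-1)}g_{k-1}\in\mathcal P_k$. Within it,
we set $u_n=\varrho e^{\mathrm i\delta}u_{n-1}$ in $\mathcal P_k$, and we take
for $A_n$ the matrix of Lemma~\ref{lem:rotation} with $y=u_n$.
By~\eqref{eq:triangle}, $(I+\tau A_n)u_n=u_{n-1}$, so~\eqref{eq:euler} holds.
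Since $m\delta=\pi/4$, the group ends at $\varrho^{mk}g_k$, as required for the
next group. Using $m\le3\alpha/2$, we obtain
\[
u_N=\varrho^{md}g_d,\qquad
N=N_0+md\le m(4\alpha+2r+2)\le6\alpha^2+3\alpha(r+1).
\]
Furthermore,
\[
0<\norm{\bo u}_{\bo S}^2=\bo f^\top\bo A^{-1}\bo f
=\sum_{n\le N_0}\tau\alpha\abs{f_n}^2\le\frac{4N_0\tau}{\alpha}\le8 .
\]

The data lie in $\mathbb W_1$. The matrices $M$, $A$ and $A_n$ are all linear
combinations of $I,E_0,\dots,E_d$. By Lemma~\ref{lem:round}, any output after
$r$ rounds has $v_N\in\mathbb W_{r+1}$. Exactly half of the subsets of a set
with $d+1=2r+3$ elements have more than $r+1$ elements, so the distance from
$g_d$ to $\mathbb W_{r+1}$ is $2^{-1/2}$. By~\eqref{eq:jumps},
\[
\norm{\bo u-\bo v}_{\bo S}\ge\abs{u_N-v_N}\ge2^{-1/2}e^{-5d/\alpha}
\ge\tfrac14e^{-10(r+1)/\alpha}\norm{\bo u}_{\bo S}.
\]
This proves~\eqref{eq:lower}. \qed

\section{Higher-order time-stepping}\label{sec:hp}

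Let $A(t)$ be a measurable family of symmetric matrices with
\begin{equation}\label{eq:assumption_hp}
\frac1\alpha\,\sigma_nA\le\tau_nA(t)\le\alpha\,\sigma_nA,\qquad
t\in I_n,\quad n=1,\dots,N.
\end{equation}
The discontinuous Galerkin method uses $\V$-valued polynomials of degree at most
$q_n\ge0$ on $I_n$. Its bilinear form is
\[
\sum_{n=1}^N\Big\{\int_{I_n}(u',v)_M\,\mathrm dt
+\big(u(t_{n-1}^+)-u(t_{n-1}^-),v(t_{n-1}^+)\big)_M\Big\}
+\int_0^T(u,v)_{A(t)}\,\mathrm dt,
\]
with $u(t_0^-)=0$.

Let $y_1<\dots<y_s=1$ and $b_1,\dots,b_s$ be the nodes and weights of the
$s$-point right Radau rule on $[-1,1]$, which is exact up to degree $2s-2$. Set
$y_0=-1$. On $I_n$ we take $s=q_n+1$, and we use the Lagrange basis at the
mapped nodes. There are $\widehat N=\sum_n(q_n+1)$ temporal basis functions in
total. The system matrix is $\bo B=K_q\otimes M+\bo A$, where $\bo A$ represents
the last integral, and we again put $\bo S=\bo B^\top\bo A^{-1}\bo B$.

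In this section, $D$, $L$, $\bo S_\dagger$, $\bo H$ and $\widetilde{\bo H}$ are
the matrices of Section~\ref{sec:prec} built from the $\widehat N$ numbers
$\sigma_nb_i/2$, listed in chronological order, in place of
$\sigma_1,\dots,\sigma_N$.

\begin{theorem}[Robustness in the steps and degrees]\label{thm:hp}
There are absolute constants $c_1,c_2>0$ such that,
under~\eqref{eq:assumption_hp}, for all time-steps and all degrees $q_n$,
\[
\frac{c_1}{\alpha}\,\bo H\le\bo S\le c_2\,\alpha\,\bo H .
\]
Under~\eqref{eq:inexact}, the same holds for $\widetilde{\bo H}$ with constants
$c_1\gamma$ and $c_2\Gamma$. The cost of applying $\widetilde{\bo H}^{-1}$ is
that of Theorem~\ref{thm:cost}, with $\widehat N$ in place of $N$.
\end{theorem}

The proof rests on a Radau version of the equivalence between spectral and
low-order discretizations~\cite{Orszag,Canuto}. We derive it by the
interpolation technique of~\cite{BM}. The symbols $\lesssim$ and $\simeq$ denote
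inequality and equivalence up to absolute constants.

\begin{lemma}[Low-order equivalence]\label{lem:radau}
For every $s\ge1$ and every polynomial $P$ of degree at most $s$,
\[
\int_{-1}^1\abs{P'}^2\simeq\sum_{i=1}^s\frac{\abs{P(y_i)-P(y_{i-1})}^2}{b_i}.
\]
\end{lemma}

\begin{proof}
The case $s=1$ is an identity, so let $s\ge2$. Write $y_i=-\cos\theta_i$ with
$\theta_i\in[0,\pi]$. The points $y_1,\dots,y_{s-1}$ and the numbers
$(1-y_i)b_i$ are the Gauss nodes and weights for the Jacobi weight $1-y$, and
$b_s=2/s^2$. The classical estimates for Jacobi zeros and Christoffel numbers
(see~\cite[Chapters~6 and~9]{Nevai}) state that
\[
\theta_i-\theta_{i-1}\simeq s^{-1}\quad(1\le i\le s),\qquad
b_i\simeq s^{-1}\sin\theta_i\quad(1\le i<s).
\]
In particular, $\sin\theta_i\gtrsim s^{-1}$ for $1\le i<s$. Let
$J_i=(y_{i-1},y_i)$, whose length is
$\int_{\theta_{i-1}}^{\theta_i}\sin\theta\,\mathrm d\theta$. It follows that
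\begin{equation}\label{eq:radau_facts}
\abs{J_i}\simeq b_i\quad(1\le i\le s),\qquad
1-y^2\lesssim\sin^2\theta_i\ \text{ on }J_i\quad(1\le i<s).
\end{equation}
Let $v$ be the piecewise affine interpolant of $P$ at $y_0,\dots,y_s$, and let
$\norm{\cdot}$ be the norm of $L^2(-1,1)$. By~\eqref{eq:radau_facts}, the sum in
the lemma is equivalent to $\norm{v'}^2$. Since $\norm{v'}\le\norm{P'}$, it
remains to show that $\norm{P'}\lesssim\norm{v'}$.

Let $g\in H^1_0(-1,1)$, and let $\hat g_k$, $k\ge1$, be the coefficients of $g'$
in the orthonormal Legendre basis. The Legendre differential equation gives
\begin{equation}\label{eq:legendre}
\int_{-1}^1\frac{g^2}{1-y^2}=\sum_{k\ge1}\frac{\hat g_k^2}{k(k+1)} .
\end{equation}
Let $U$ be the polynomial with $U(-1)=v(-1)$ whose derivative is the
$L^2$-projection of $v'$ onto the polynomials of degree less than $s$. The
functions $e=v-U$ and $W=P-U$ vanish at $\pm1$ and agree at all the $y_i$. The
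Legendre expansion of $e'$ contains only indices $k\ge s$, and that of $W'$ only
indices $k<s$. Moreover, $W^2/(1-y^2)$ is a polynomial of degree at most $2s-2$
that vanishes at $1$. By~\eqref{eq:legendre} and the exactness of the Radau
rule,
\[
\norm{W'}^2\le s^2\int_{-1}^1\frac{W^2}{1-y^2}
=s^2\sum_{i=1}^{s-1}\frac{b_i\,e(y_i)^2}{\sin^2\theta_i}.
\]
We insert the trace inequality
$e(y_i)^2\le2\abs{J_i}^{-1}\int_{J_i}e^2+2\abs{J_i}\int_{J_i}\abs{e'}^2$, and we
use~\eqref{eq:radau_facts} followed by~\eqref{eq:legendre}. This gives
\[
\norm{W'}^2\lesssim s^2\int_{-1}^1\frac{e^2}{1-y^2}+\norm{e'}^2
\le2\norm{e'}^2\le2\norm{v'}^2 .
\]
Since $P=U+W$ and $\norm{U'}\le\norm{v'}$, the proof is complete.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:hp}.}
Let $u$ and $v$ be scalar piecewise polynomials, identified with their vectors
of nodal values. We use the standard reconstruction $\mathcal Iu$,
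see~\cite{MN}. On $I_n$, it is the polynomial of degree at most $q_n+1$ that
equals $u(t_{n-1}^-)$ at $t_{n-1}$ and agrees with $u$ at the Radau nodes.
Exactness of the quadrature gives $\int_{I_n}(\mathcal Iu-u)v'=0$. Integration
by parts then shows that $v^\top K_qu=\int_0^T(\mathcal Iu)'v$.

Let $P_n$ be the pull-back of $\mathcal Iu|_{I_n}$ to $[-1,1]$. The entry of
$K_qu$ at the $i$th node of $I_n$ is then $b_iP_n'(y_i)$. Therefore
\[
u^\top K_q^\top D^{-1}K_qu=\sum_n\frac2{\sigma_n}\int_{-1}^1\abs{P_n'}^2,\qquad
u^\top Lu=\sum_n\frac2{\sigma_n}\sum_{i=1}^{q_n+1}
\frac{\abs{P_n(y_i)-P_n(y_{i-1})}^2}{b_i}.
\]
By Lemma~\ref{lem:radau}, $K_q^\top D^{-1}K_q\simeq L$. Together
with~\eqref{eq:SdH}, this gives
\[
\bo S_q:=K_q^\top D^{-1}K_q\otimes MA^{-1}M+D\otimes A
\simeq\bo S_\dagger\simeq\bo H .
\]
Next, \eqref{eq:assumption_hp} and exactness of the quadrature imply
$\alpha^{-1}D\otimes A\le\bo A\le\alpha D\otimes A$. Also $K_q+K_q^\top\ge0$,
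because $2u^\top K_qu$ is the sum of $u(T)^2$ and the squared jumps of $u$.
These are the only two facts used in the proof of Lemma~\ref{lem:reference}, so
$\alpha^{-1}\bo S_q\le\bo S\le(1+\alpha)\bo S_q$. This proves the bounds for
$\bo H$. Those for $\widetilde{\bo H}$ follow from
$\gamma\widetilde{\bo H}\le\bo H\le\Gamma\widetilde{\bo H}$, and the cost follows
from Theorem~\ref{thm:cost}. \qed

\section*{Conclusion}

The quasi-uniformity hypothesis of~\cite{NS} restricts both the time-steps and
the spatial operators. The restriction on the steps can be removed entirely,
with linear work and logarithmic parallel complexity, and the resulting
preconditioner is also robust in the polynomial degrees. The restriction on the
operators cannot be removed for black-box methods, and the solver given here has
the optimal order of dependence on it.

These results are theoretical and assume exact arithmetic. We have not analysed
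rounding errors, and the factorization of Theorem~\ref{thm:cost} may suffer from
cancellation on extremely graded grids. The lower bound uses abstract matrices
of large dimension, so it leaves open whether a better dependence on $\alpha$ is
possible for particular classes of differential operators.

\end{document}
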